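\documentclass[aps,pra,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Longest lifetime of entangled states in squeezed reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time for which two cavity modes in separate squeezed reservoirs can remain entangled is maximized over all initial states, without truncation of the photon number. A reservoir with photon number $N$ and correlation parameter $M$ enters only through $\Delta^{2}=N(N+1)-|M|^{2}$. We find the longest lifetime exactly whenever the two values of $\Delta^{2}$ differ by a factor of at least two. It equals the time at which the noisier reservoir alone breaks entanglement, so that the second reservoir does not shorten it at all. This lifetime is attained, even by states of arbitrarily small energy. For every pair of reservoirs with $\Delta>0$, identical ones included, we show that entanglement survives strictly beyond the best threshold known so far, due to Filippov, Ziman and Termanova. That threshold turns out to be the exact limit for single excitation NOON states. The entanglement conditions extend to any pair of phase-insensitive attenuators or amplifiers.
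\end{abstract}

\maketitle

\section{Introduction}

Squeezed light makes it possible to engineer the environment of a quantum system, since its two-photon correlations can be varied at a fixed number of photons~\cite{DF04}. A natural use of this freedom is to protect entanglement, which local noise tends to destroy in a finite time, an effect known as entanglement sudden death~\cite{YE04}. Aloufi, Bougouffa and Ficek~\cite{ABF14} examined this possibility for two cavity modes prepared in NOON and EPR states, keeping at most two photons in each mode. For separate reservoirs they concluded that the death time responds appreciably to the correlations only when the squeezing is of the quantum type.

A more basic question is how long entanglement can last if the initial state may be chosen freely. Equivalently, one asks when the noise becomes entanglement annihilating~\cite{MZ10}. The answer is known for two qubits~\cite{FFK18}, but for two noisy field modes there have been only bounds. An upper bound is the time at which one reservoir becomes entanglement breaking, that is, disentangles its mode even from a noiseless partner~\cite{H08}. Lower bounds come from particular states. Gaussian states were studied first~\cite{SIPS04} and were conjectured to be the most robust~\cite{AGP10}, until Sabapathy, Ivan and Simon~\cite{SIS11} showed that NOON and EPR states can outlive them. Filippov and Ziman~\cite{FZ14} improved the bound for identical reservoirs, and Filippov and Termanova~\cite{FT23} extended it to unequal ones. To our knowledge theirs is the best bound available. Whether any state survives beyond it was left open in Ref.~\cite{FT23}.

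In this paper we show that such states always exist, and we close the gap between the two bounds for a wide range of reservoirs. Let the cavities $j=A,B$ decay at the rate $\kappa$ into reservoirs with parameters $N_{j}$ and $M_{j}$. We define
\begin{equation}
\Delta_{j}=\sqrt{N_{j}(N_{j}+1)-|M_{j}|^{2}},\qquad
T(\Delta)=\frac{2}{\kappa}\arsinh\frac{1}{2\Delta},\label{e1}
\end{equation}
and label the modes so that $\Delta_{A}\le\Delta_{B}$. In this notation the known bounds on the longest lifetime $t_{\max}$ read
\begin{equation}
T\Big(\sqrt{\Delta_{A}^{2}+\Delta_{B}^{2}}\Big)\le t_{\max}\le T(\Delta_{B}).\label{e2}
\end{equation}
We prove that $t_{\max}=T(\Delta_{B})$ whenever $\Delta_{B}^{2}\ge 2\Delta_{A}^{2}$. For the remaining reservoirs we prove $t_{\max}\ge T(\sqrt2\,\Delta_{A})$, with strict inequality when $\Delta_{A}=\Delta_{B}$. Hence the lower bound in Eq.~(\ref{e2}) is never the true lifetime if $\Delta_{A}>0$.

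Section~\ref{sec2} describes the model and reduces each reservoir to a single noise parameter. Section~\ref{sec3} gives the entanglement criterion and a formula for the density matrix elements of states with any number of excitations. In section~\ref{sec4} we first solve the single excitation NOON states as a reference. We then construct longer lived states for unequal and for identical reservoirs, and discuss the role of quantum squeezing. Section~\ref{sec5} summarizes the results and states what remains open.

\section{Model and description}\label{sec2}

Each of the two cavity modes, with annihilation operator $a_{j}$, is coupled to its own broadband squeezed reservoir. With the notation $\mathcal{L}(c,d)\rho=2c\rho d-dc\rho-\rho dc$, the master equation is~\cite{ABF14,SZ97}
\begin{equation}
\frac{d\rho}{dt}=\frac{\kappa}{2}\sum_{j=A,B}\Big[(N_{j}+1)\mathcal{L}(a_{j},a_{j}^{\dag})+N_{j}\mathcal{L}(a_{j}^{\dag},a_{j})-M_{j}\mathcal{L}(a_{j},a_{j})-M_{j}^{*}\mathcal{L}(a_{j}^{\dag},a_{j}^{\dag})\Big]\rho ,\label{e3}
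\end{equation}
where $M_{j}=|M_{j}|e^{-i\theta_{j}}$. The squeezing is called classical for $|M_{j}|\le N_{j}$ and quantum for $N_{j}<|M_{j}|\le\sqrt{N_{j}(N_{j}+1)}$. The evolution is a product $\Phi_{A}\otimes\Phi_{B}$ of single-mode channels, and we drop the index $j$ when dealing with one mode.

We introduce the operator $b=a\cosh r-e^{i\theta}a^{\dag}\sinh r$, where $r$ and a number $\bar n\ge0$ are fixed by
\begin{equation}
N+\tfrac12=(\bar n+\tfrac12)\cosh 2r,\qquad |M|=(\bar n+\tfrac12)\sinh 2r .
\end{equation}
The bracket in Eq.~(\ref{e3}) then becomes $(\bar n+1)\mathcal{L}(b,b^{\dag})+\bar n\mathcal{L}(b^{\dag},b)$. This describes a thermal reservoir with $\bar n(\bar n+1)=\Delta^{2}$. The transformation is unitary and local, so it does not affect entanglement. We denote the vacuum of $b$ by $\ket{0_{b}}$.

In a thermal reservoir a coherent state of amplitude $z$ evolves into a displaced thermal state. Its overlap with a coherent state of amplitude $\beta$ is $G^{-1}\exp(-|\beta-\sqrt\eta z|^{2}/G)$, where $\eta=e^{-\kappa t}$ and $G=1+(1-\eta)\bar n$. Removing the normalization of the coherent states and continuing analytically, we obtain
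\begin{eqnarray}
&&\bra{0_{b}}e^{\beta b}\,\Phi\big(e^{zb^{\dag}}\ket{0_{b}}\!\bra{0_{b}}e^{z'^{*}b}\big)\,e^{\beta'^{*}b^{\dag}}\ket{0_{b}}\nonumber\\
&&\qquad=\frac1G\exp\Big[\frac{G-1}{G}\beta\beta'^{*}+\frac{G-\eta}{G}zz'^{*}+\frac{\sqrt\eta}{G}(\beta z+\beta'^{*}z'^{*})\Big].\label{e5}
\end{eqnarray}
One combination of the three coefficients in the exponent is unchanged when $z$ and $\beta$ are rescaled, namely
\begin{equation}
s=\frac{(G-1)(G-\eta)}{\eta}=4\Delta^{2}\sinh^{2}\frac{\kappa t}{2}.\label{e6}
\end{equation}
We call $s$ the noise parameter. It increases with time, and reaches $1/2$ at $t=T(\sqrt2\,\Delta)$ and $1$ at $t=T(\Delta)$.

Equation~(\ref{e5}) holds for every phase-insensitive Gaussian channel. If the channel maps the covariance matrix $V$, equal to $\openone/2$ for the vacuum, to $\eta V+\sigma\openone$ with any gain $\eta>0$, then
\begin{equation}
G=\sigma+\frac{1+\eta}{2},\qquad s=\frac{\sigma^{2}-(1-\eta)^{2}/4}{\eta}.\label{e7}
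\end{equation}
The conditions on $s_{A}$ and $s_{B}$ derived in sections~\ref{sec4b} and~\ref{sec4c} use only Eq.~(\ref{e5}). They therefore apply also to unequal decay rates and to amplifiers.

\section{Entanglement measures}\label{sec3}

\subsection{Partial transposition and the longest lifetime}

We detect entanglement by the partial transpose $\rho^{T_{B}}$~\cite{P96}. If it has a negative expectation value, the state is entangled, its logarithmic negativity~\cite{VW02} is positive, and we call it NPT. Let $\ket{u},\ket{u'}$ be any vectors of mode $A$ and let $\ket{k},\ket{k'}$ be number states of mode $B$. The Cauchy--Schwarz inequality for $\rho^{T_{B}}$ shows that the state is NPT if
\begin{equation}
|\bra{u,k}\rho\ket{u',k'}|^{2}>\bra{u,k'}\rho\ket{u,k'}\bra{u',k}\rho\ket{u',k}.\label{e8}
\end{equation}
A test of this form was applied to NOON and EPR states in Ref.~\cite{SIS11}.

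Since the evolution is local, a state that has become separable remains so. We define $t_{\max}$ as the supremum of the times at which $\rho(t)$ is entangled for some initial state. Two published results bound it. First, a phase-insensitive channel is entanglement breaking if and only if $\sigma\ge(1+\eta)/2$~\cite{H08}. By Eq.~(\ref{e7}) this means $s\ge1$. Second, a suitable single-photon state remains entangled if $\eta_{A}\sigma_{B}^{2}+\eta_{B}\sigma_{A}^{2}<\frac14(\eta_{A}+\eta_{B})(1+\eta_{A}\eta_{B})$~\cite{FT23}. After division by $\eta_{A}\eta_{B}$ this condition becomes
\begin{equation}
s_{A}+s_{B}<1 .\label{e9}
\end{equation}
Together with Eq.~(\ref{e6}), these two results give Eq.~(\ref{e2}).

\subsection{Multiply excited states}

For states with many excitations it is convenient to label vectors by polynomials, as in the Bargmann representation~\cite{B61}. For $s>0$ and polynomials $f$ and $h$ we put
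\begin{equation}
\ket{f}=f(\lambda b^{\dag})\ket{0_{b}},\quad \bra{\tilde h}=\bra{0_{b}}h(\mu b),\quad
\lambda=\sqrt{\frac{G(G-1)}{\eta}},\quad \mu=\sqrt{\frac{G}{G-1}} .\label{e10}
\end{equation}
The vectors $\ket{f}$ will be initial states and the vectors $\ket{\tilde h}$ will be used to test the evolved state. The rescaling by $\lambda$ and $\mu$ plays the role of the local filters used for qubits in Ref.~\cite{FFK18}.

Let $\mathcal{H}_{s}$ be the Hilbert space of entire functions $F(x,y)$ in which the monomials are orthogonal, with
\begin{equation}
\|x^{k}y^{l}\|^{2}=k!\,l!\,s^{k}.\label{e11}
\end{equation}
Equivalently, $\langle F',F\rangle$ is the average of $F'^{*}F$ over independent circular Gaussian variables $x$ and $y$ with mean square moduli $s$ and $1$. We define
\begin{equation}
K[f,h]=\sum_{k\ge0}\frac{f^{(k)}(x)\,h^{(k)}(y)}{k!},\qquad\text{so that}\qquad K[f,e^{zy}]=f(x+z)e^{zy}.\label{e12}
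\end{equation}
The matrix elements of the channel are then scalar products in $\mathcal{H}_{s}$,
\begin{equation}
G\bra{\tilde h_{1}}\Phi\big(\ket{f_{1}}\!\bra{f_{2}}\big)\ket{\tilde h_{2}}=\big\langle K[f_{2},h_{2}],K[f_{1},h_{1}]\big\rangle .\label{e13}
\end{equation}
To verify this, take $f_{1}=e^{zx}$, $f_{2}=e^{z'x}$, $h_{1}=e^{\beta y}$ and $h_{2}=e^{\beta'y}$. By Eqs.~(\ref{e5}) and~(\ref{e11}), both sides equal
\begin{equation}
\exp(szz'^{*}+\beta\beta'^{*}+\beta z+\beta'^{*}z'^{*}).\label{e14}
\end{equation}
Comparison of the Taylor coefficients gives Eq.~(\ref{e13}) for all polynomials.

\section{Dynamics of the entangled states}\label{sec4}

\subsection{Dynamics of single excitation NOON states}\label{sec4a}

As a reference we consider the state studied in Ref.~\cite{ABF14},
\begin{equation}
\ket{\Psi(0)}=\cos\alpha\ket{0_{A}}\ket{1_{B}}+e^{-i\psi}\sin\alpha\ket{1_{A}}\ket{0_{B}}.\label{e15}
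\end{equation}
Here the number states are those of the cavity operators $a_{j}$, and we assume $N_{j}>0$ and $t>0$.

The cavity vacuum evolves into a Gaussian state $\tau$ with covariance matrix $V=\eta\openone/2+(1-\eta)V_{\infty}$, where $\Tr V_{\infty}=2N+1$ and $\det V_{\infty}=\Delta^{2}+1/4$. Writing $\nu^{2}=\det V$ and $\tilde\nu^{2}=\nu^{2}-1/4$, we have
\begin{equation}
\tfrac12\Tr V=\tfrac12+(1-\eta)N,\qquad C\equiv\frac{\eta}{\tilde\nu^{2}}=\frac{1}{s+(1-\eta)N}.\label{e16}
\end{equation}
Choose a symplectic matrix $S$ with $SVS^{T}=\nu\openone$. In the transformed quadratures $\bm R$ the state $\tau$ is thermal, and $\Tr(\tau^{1/2}R_{k}\tau^{1/2}R_{l})=\tilde\nu\delta_{kl}$. A coherent state of amplitude $z$ evolves into $\tau$ displaced by $\bm d=z\bm e+z^{*}\bm e^{*}$, where $\bm e=\sqrt{\eta/2}\,S(1,-i)^{T}$. Comparing Gaussian characteristic functions, we can write this as
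\begin{equation}
\Phi\big(e^{za^{\dag}}\ket0\!\bra0e^{z^{*}a}\big)=\exp\Big(|z|^{2}-\frac{\nu\,\bm d\cdot\bm d}{2\tilde\nu^{2}}\Big)\,\tau^{1/2}e^{\bm d\cdot\bm R/\tilde\nu}\tau^{1/2}.
\end{equation}
The operator $c$ defined by $\bm e\cdot\bm R/\tilde\nu=\sqrt C\,c^{\dag}$ obeys $[c,c^{\dag}]=1$, and $\nu|\bm e|^{2}=\frac12\eta\Tr V$. With Eq.~(\ref{e16}), the coefficients of $z$ and $|z|^{2}$ are
\begin{equation}
\Phi(\ket1\!\bra0)=\sqrt C\,\tau^{1/2}c^{\dag}\tau^{1/2},\qquad \Phi(\ket1\!\bra1)=C\,\tau^{1/2}(c^{\dag}c+s)\tau^{1/2}.
\end{equation}

Put $u=\sqrt{C_{A}}\,e^{-i\psi}\sin\alpha$ and $v=\sqrt{C_{B}}\cos\alpha$. The evolved state is $\rho=(\tau_{A}\otimes\tau_{B})^{1/2}\,\Omega\,(\tau_{A}\otimes\tau_{B})^{1/2}$, with
\begin{equation}
\Omega=(uc_{A}^{\dag}+vc_{B}^{\dag})(u^{*}c_{A}+v^{*}c_{B})+|u|^{2}s_{A}+|v|^{2}s_{B}.
\end{equation}
Suppose that $|v|\le|u|$, the other case being symmetric, and let $\delta=|u|^{2}s_{A}+|v|^{2}s_{B}-|v|^{2}$. Using the coherent states $\ket\beta$ of $c_{B}$, and transposing in its number basis, we find
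\begin{eqnarray}
\Omega&=&\int\frac{d^{2}\beta}{\pi}\,(uc_{A}^{\dag}+v\beta^{*})(u^{*}c_{A}+v^{*}\beta)\otimes\ket\beta\!\bra\beta+\delta ,\label{e20}\\
\Omega^{T_{B}}&=&(uc_{A}^{\dag}+vc_{B})(u^{*}c_{A}+v^{*}c_{B}^{\dag})+\delta .\label{e21}
\end{eqnarray}
For $\delta\ge0$, Eq.~(\ref{e20}) gives a separable decomposition of $\rho$. For $\delta<0$ we use Eq.~(\ref{e21}). Its first term vanishes on a two-mode squeezed vacuum if $|v|<|u|$, and has an arbitrarily small expectation value on such states if $|v|=|u|$. These states can be approximated, together with their second moments, by finite superpositions of eigenvectors of $\tau_{A}\otimes\tau_{B}^{T}$. Such superpositions lie in the range of $(\tau_{A}\otimes\tau_{B}^{T})^{1/2}$, so $\rho$ is NPT.

Thus the state~(\ref{e15}) is entangled at time $t$ if and only if
\begin{equation}
|u|^{2}s_{A}+|v|^{2}s_{B}<\min(|u|^{2},|v|^{2}).\label{e22}
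\end{equation}
The best choice of $\alpha$ makes $|u|=|v|$ and gives Eq.~(\ref{e9}). The sufficient condition of Refs.~\cite{FZ14,FT23} is therefore also necessary for these states, and other states are needed to go further.

For $N_{A}=N_{B}$, $|M_{A}|=|M_{B}|$ and $\alpha=\pi/4$, the death time is exactly $T(\sqrt2\,\Delta)$. It is independent of all phases, as found in Ref.~\cite{ABF14}. It diverges for ideal squeezing, $|M|^{2}=N(N+1)$, so a finite death time at that point is an effect of truncating the photon number.

\subsection{Dynamics in unequal squeezed reservoirs}\label{sec4b}

We now show that some initial state is NPT at any time at which
\begin{equation}
s_{A}<\tfrac12\qquad\text{and}\qquad s_{B}<1 .\label{e23}
\end{equation}
We may assume $s_{A},s_{B}>0$. Indeed, weak random displacements of the output modes make both parameters positive without violating Eq.~(\ref{e23}), and local noise cannot make a state NPT.

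The idea is to use two inputs of mode $A$ that can be told apart after the evolution, on rare occasions, with arbitrarily small error and without losing their mutual coherence. They are built from the functions
\begin{equation}
f_{\pm}(x)=e^{\pm x^{2}},
\end{equation}
which formally describe vacua squeezed in orthogonal directions. We write $s=s_{A}$ until mode $B$ is introduced. For $s<1/2$, Eq.~(\ref{e11}) and the series $\sum_{k}\binom{2k}{k}q^{k}=(1-4q)^{-1/2}$ give
\begin{equation}
\|f_{\pm}\|^{2}=(1-4s^{2})^{-1/2},\qquad \langle f_{-},f_{+}\rangle=(1+4s^{2})^{-1/2}.\label{e25}
\end{equation}
The series converge geometrically. Hence the Taylor polynomials $f_{\pm}^{L}=\sum_{k\le L}(\pm x^{2})^{k}/k!$ tend to $f_{\pm}$ in $\mathcal{H}_{s}$, and the same holds for each of their derivatives. It follows that
\begin{equation}
K[f_{\pm}^{L},h]\to K[f_{\pm},h]\qquad(L\to\infty)\label{e26}
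\end{equation}
for every fixed polynomial $h$. Only the polynomials $f_{\pm}^{L}$ will be used as physical states.

\subsubsection{Test vectors for the quieter mode}

We need, for every $\epsilon>0$, polynomials $h_{+}$ and $h_{-}$ such that
\begin{equation}
\|K[f_{\pm},h_{\pm}]-f_{\pm}\|<\epsilon,\qquad \|K[f_{\mp},h_{\pm}]\|<\epsilon .\label{e27}
\end{equation}
To prove that they exist, let $\mathcal{S}\subset\mathcal{H}_{s}\oplus\mathcal{H}_{s}$ be the subspace of all pairs $(K[f_{+},h],K[f_{-},h])$ with $h$ a polynomial. Equation~(\ref{e27}) says that $(f_{+},0)$ and $(0,f_{-})$ belong to the closure of $\mathcal{S}$. It is enough to show that they are orthogonal to every pair $(w_{+},w_{-})$ that is orthogonal to $\mathcal{S}$.

Given such a pair, we define
\begin{equation}
H_{\pm}(z)=\big\langle w_{\pm},f_{\pm}(x+z)e^{zy}\big\rangle .
\end{equation}
For $z=p+iq$, the Gaussian average over $x$ and $y$ gives
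\begin{eqnarray}
\|f_{+}(x+z)e^{zy}\|^{2}&=&\frac{1}{\sqrt{1-4s^{2}}}\exp\Big(p^{2}+q^{2}+\frac{2p^{2}}{1-2s}-\frac{2q^{2}}{1+2s}\Big)\nonumber\\
&=&\frac{\exp(\xi p^{2}-\zeta q^{2})}{\sqrt{1-4s^{2}}},\qquad \xi=\frac{3-2s}{1-2s},\quad \zeta=\frac{1-2s}{1+2s}.\label{e29}
\end{eqnarray}
For $f_{-}$ the roles of $p$ and $q$ are exchanged. The essential point is that $\zeta>0$ for $s<1/2$.

The norms~(\ref{e29}) are locally bounded in $z$, so the functions $H_{\pm}$ are entire, and their $k$th derivatives at $z=0$ are $\langle w_{\pm},K[f_{\pm},y^{k}]\rangle$. Orthogonality to $\mathcal{S}$ therefore means that $H_{+}=-H_{-}\equiv H$. By Eq.~(\ref{e29}), $|H(z)|$ is bounded by a constant times $e^{\xi|z|^{2}/2}$ in the whole plane. It is bounded by a constant times $e^{-\zeta|z|^{2}/2}$ on the imaginary axis, because $H=H_{+}$, and also on the real axis, because $H=-H_{-}$.

As in Hardy's uncertainty principle~\cite{H33}, such a function must vanish. To see this, write the even function $H(z)H(-z)$ as $E(z^{2})$. Then $E$ is entire and of exponential type, and it decays exponentially in both directions along the real axis. By the Paley--Wiener theorem~\cite{R87}, an entire function of exponential type that is square integrable on the real axis has a Fourier transform of compact support. The exponential decay makes this transform analytic in a strip around the real axis, so it is zero. Thus $E=0$, and consequently $H=0$.

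In particular $\langle w_{\pm},f_{\pm}\rangle=H_{\pm}(0)=0$. This is the required orthogonality, and Eq.~(\ref{e27}) is proved.

\subsubsection{Entanglement of the two modes}

Since $s_{B}<1$, we can choose an integer $m\ge1$ such that
\begin{equation}
s_{B}^{\,m}<\frac{1-4s_{A}^{2}}{1+4s_{A}^{2}} .\label{e30}
\end{equation}
In the notation of Eq.~(\ref{e10}), we take the unnormalized initial state
\begin{equation}
\ket{\Psi(0)}=\ket{f_{+}^{L}}\otimes\ket{0_{b}}+\ket{f_{-}^{L}}\otimes(\lambda_{B}b_{B}^{\dag})^{m}\ket{0_{b}} .\label{e31}
\end{equation}
It is an EPR-type state in which the number states of mode $A$ are replaced by two truncated squeezed states. We test mode $A$ with $h_{\pm}$, and mode $B$ with $k_{0}=1$ and $k_{1}=y^{m}$, which label multiples of number states. Equation~(\ref{e13}), applied to both modes, gives
\begin{equation}
G_{A}G_{B}\bra{\tilde h_{i},\tilde k_{l}}\rho(t)\ket{\tilde h_{i'},\tilde k_{l'}}=\langle\Xi_{i'l'},\Xi_{il}\rangle ,
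\end{equation}
where $i,i'=\pm$, $l,l'=0,1$, and
\begin{equation}
\Xi_{il}=K[f_{+}^{L},h_{i}]\otimes K[1,k_{l}]+K[f_{-}^{L},h_{i}]\otimes K[x^{m},k_{l}]
\end{equation}
is a vector of $\mathcal{H}_{s_{A}}\otimes\mathcal{H}_{s_{B}}$.

We first choose $\epsilon$ small and then, with $h_{\pm}$ fixed, choose $L$ large. By Eqs.~(\ref{e26}) and~(\ref{e27}), the four vectors come arbitrarily close to the limits
\begin{equation}
\Xi_{+0}\to f_{+}\otimes1,\quad \Xi_{-1}\to f_{-}\otimes K[x^{m},y^{m}],\quad \Xi_{+1}\to f_{+}\otimes y^{m},\quad \Xi_{-0}\to f_{-}\otimes x^{m}.
\end{equation}
The constant term of $K[x^{m},y^{m}]$ is $m!$. Equations~(\ref{e11}) and~(\ref{e25}) then yield
\begin{equation}
|\langle\Xi_{-1},\Xi_{+0}\rangle|^{2}\to\frac{(m!)^{2}}{1+4s_{A}^{2}},\qquad
\|\Xi_{+1}\|^{2}\|\Xi_{-0}\|^{2}\to\frac{(m!)^{2}s_{B}^{\,m}}{1-4s_{A}^{2}} .
\end{equation}
By Eq.~(\ref{e30}) the first limit is strictly larger than the second. The inequality~(\ref{e8}) therefore holds for some $\epsilon>0$ and some finite $L$.

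We conclude that, under the condition~(\ref{e23}), a state of the form~(\ref{e31}) is NPT after the evolution. Its entanglement survives a local projection onto two qubits, so it is also distillable~\cite{HHH97}. Since the modes can be exchanged, the triangle~(\ref{e9}) is enlarged to the whole square $s_{A},s_{B}<1$, apart from the quarter in which both parameters are at least $1/2$.

\subsection{Dynamics in identical squeezed reservoirs}\label{sec4c}

Inside the square, the line $s_{A}+s_{B}=1$ has one point not covered so far, namely $s_{A}=s_{B}=1/2$. This is the threshold of Ref.~\cite{FZ14} for identical reservoirs. We show that entanglement can survive at this point as well.

For $s=1/2$ the expression~(\ref{e14}) equals $\bra{0_{b}}e^{\beta b}e^{zb^{\dag}+z'^{*}b}e^{\beta'^{*}b^{\dag}}\ket{0_{b}}$. The middle exponential generates symmetrically ordered products, which we denote by $W[\cdot]$. Hence
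\begin{equation}
G\bra{\tilde h_{1}}\Phi\big(\ket{f_{1}}\!\bra{f_{2}}\big)\ket{\tilde h_{2}}=\bra{0_{b}}h_{1}(b)\,W[f_{1}(b^{\dag})f_{2}^{*}(b)]\,h_{2}(b)^{\dag}\ket{0_{b}},
\end{equation}
where $f_{2}^{*}$ is $f_{2}$ with conjugated coefficients. Transposition exchanges $b$ and $b^{\dag}$ inside $W$. It follows that, for a real polynomial $g$, the initial state $g(\lambda_{A}b_{A}^{\dag},\lambda_{B}b_{B}^{\dag})\ket{0_{b},0_{b}}$ evolves into an NPT state if the operator
\begin{equation}
\Lambda=W\big[g(b_{A}^{\dag},b_{B})\,g(b_{A},b_{B}^{\dag})\big]
\end{equation}
has a negative expectation value on a finite superposition of number states. We choose
\begin{equation}
g=w+\gamma w^{3},\qquad w=\tfrac12(x_{A}^{2}-x_{B}^{2}),\label{e38}
\end{equation}
with any real $\gamma\ne0$. This is the double excitation NOON state of the modes $b_{j}$, with an admixture of six excitations.

The operators $X=b_{A}^{\dag}+b_{B}$ and $Y=(b_{A}^{\dag}-b_{B})/2$ satisfy $w(b_{A}^{\dag},b_{B})=XY$. Their commutators are $[Y^{\dag},X]=1$ and $[X,Y]=[X,X^{\dag}]=[Y,Y^{\dag}]=0$. In the representation that diagonalizes the two commuting quadratures contained in $X$, the wave functions depend on a complex coordinate $z$, and
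\begin{equation}
X=z,\qquad X^{\dag}=z^{*},\qquad Y^{\dag}=\partial_{z},\qquad Y=-\partial_{z^{*}} .
\end{equation}
The pair $z,\partial_{z}$ commutes with the pair $z^{*},\partial_{z^{*}}$, so the ordering factorizes. With $D_{kl}=W[z^{k}\partial_{z}^{l}]$ and $\bar D_{kl}=W[z^{*k}\partial_{z^{*}}^{l}]$, we obtain
\begin{equation}
\Lambda=-D_{11}\bar D_{11}-\gamma\,(D_{31}\bar D_{13}+D_{13}\bar D_{31})-\gamma^{2}D_{33}\bar D_{33}.\label{e40}
\end{equation}
The standard formula $D_{kl}=2^{-k}\sum_{i}\binom{k}{i}z^{k-i}\partial_{z}^{l}z^{i}$ gives $D_{kl}z^{p}=d_{kl}(p)z^{p+k-l}$, where
\begin{eqnarray}
d_{11}(p)&=&p+\tfrac12,\qquad d_{13}(p)=p\,(p-\tfrac12)(p-1),\nonumber\\
d_{31}(p)&=&p+\tfrac32,\qquad d_{33}(p)=(p+\tfrac12)^{3}+\tfrac54(p+\tfrac12).\label{e41}
\end{eqnarray}
The operators $\bar D_{kl}$ act in the same way on powers of $z^{*}$.

Write $z=|z|e^{i\vartheta}$ and consider the functions $e_{n}=|z|^{-1}e^{in\vartheta}=z^{(n-1)/2}(z^{*})^{-(n+1)/2}$. For $z\ne0$, Eqs.~(\ref{e40}) and~(\ref{e41}) give
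\begin{eqnarray}
\Lambda e_{0}&=&\tfrac34\gamma\,(e_{4}+e_{-4}),\nonumber\\
\Lambda e_{4}&=&\tfrac34\gamma\,e_{0}+\big(4+\tfrac{441}{4}\gamma^{2}\big)e_{4}+\text{const}\times e_{8}.
\end{eqnarray}
The diagonal element for $e_{0}$ vanishes, while the element connecting $e_{0}$ with $e_{4}$ does not.

To turn this into a negative expectation value, take a smooth real function $\chi$ of compact support with $\int\chi^{2}=1$, and put
\begin{equation}
\phi_{R}=\chi\big(R^{-1}\ln|z|\big)\,(e_{0}-\epsilon e_{4}).
\end{equation}
Each term of $\Lambda$ is a power of $e^{i\vartheta}$ times a polynomial in $\partial/\partial\ln|z|$ and $\partial/\partial\vartheta$. Every derivative that acts on $\chi$ brings a factor $1/R$, and the area element is $|z|^{2}\,d\ln|z|\,d\vartheta$. For large $R$ we therefore have
\begin{equation}
\bra{\phi_{R}}\Lambda\ket{\phi_{R}}=2\pi R\Big[-\tfrac32\gamma\epsilon+\big(4+\tfrac{441}{4}\gamma^{2}\big)\epsilon^{2}\Big]+O(1).
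\end{equation}
This is negative if $\epsilon$ is small and has the sign of $\gamma$, and $R$ is large enough. The function $\phi_{R}$ is smooth and of compact support. Its expansion in number states thus converges in the Schwartz topology~\cite{RS80}, in which $\Lambda$ is continuous. Hence a finite part of the expansion also has a negative expectation value.

The state~(\ref{e38}) is therefore NPT at $s_{A}=s_{B}=1/2$. With the initial state and the test vector fixed, the expectation value of $\rho^{T_{B}}(t)$ is continuous in $t$, so the state remains entangled for some time afterwards. The admixture is essential to this argument. For $\gamma=0$ we have $\Lambda=D_{11}D_{11}^{\dag}\ge0$, so the NOON state itself has a positive partial transpose at this point.

\subsection{Longest lifetime and quantum squeezing}\label{sec4d}

By Eq.~(\ref{e6}), the condition~(\ref{e23}) holds at all times earlier than both $T(\sqrt2\,\Delta_{A})$ and $T(\Delta_{B})$. Combining this with the upper bound in Eq.~(\ref{e2}), we arrive at our main result,
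\begin{equation}
t_{\max}=T(\Delta_{B})=\frac{2}{\kappa}\arsinh\frac{1}{2\sqrt{N_{B}(N_{B}+1)-|M_{B}|^{2}}}\qquad\text{for}\quad\Delta_{B}^{2}\ge2\Delta_{A}^{2}.\label{e45}
\end{equation}
For the other reservoirs, sections~\ref{sec4b} and~\ref{sec4c} give
\begin{equation}
T(\sqrt2\,\Delta_{A})\le t_{\max}\le T(\Delta_{B})\qquad\text{for}\quad\Delta_{A}^{2}\le\Delta_{B}^{2}<2\Delta_{A}^{2},\label{e46}
\end{equation}
and the first inequality is strict for $\Delta_{A}=\Delta_{B}$. In every case with $\Delta_{A}>0$, the lifetime $t_{\max}$ strictly exceeds the lower bound in Eq.~(\ref{e2}).

The state~(\ref{e31}) depends on the time at which it is to be tested. Nevertheless, the lifetime~(\ref{e45}) is attained by a single state. The argument is in the spirit of the generic nonseparability of infinite-dimensional systems~\cite{CH99}. Consider the Hilbert space of initial vectors with squared norm $\bra\Psi1+b_{A}^{\dag}b_{A}+b_{B}^{\dag}b_{B}\ket\Psi$. For $t<t_{\max}$, let $U_{t}$ be the set of vectors that are NPT at time $t$. This set is open, and we now show that it is dense.

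By section~\ref{sec4b}, there are finite superpositions of number states, $\Psi_{1}$ and $\phi$, such that $F(\Psi_{1})<0$. Here $F(\Psi)=\bra\phi\rho^{T_{B}}(t)\ket\phi$ is evaluated for the initial vector $\Psi$. Let $\Psi_{0}$ be any finite superposition, and let $\mathcal{D}(R)=\exp[R(b_{A}^{\dag}-b_{A})]$. The vector
\begin{equation}
\Psi_{R}=\Psi_{0}+R^{-2}\mathcal{D}(R)\Psi_{1}
\end{equation}
differs from $\Psi_{0}$ by $O(1/R)$ in the above norm. A displacement of the input only displaces the output. Hence $\Psi_{R}$ belongs to $U_{t}$ if $\mathcal{D}(-R)\Psi_{0}+R^{-2}\Psi_{1}$ does. By Eq.~(\ref{e5}), the population of any fixed number state in the evolved $\mathcal{D}(-R)\Psi_{0}$ is at most a polynomial in $R$ times $\exp(-\eta R^{2}/G_{A})$. The Cauchy--Schwarz inequality bounds the cross terms by square roots of such populations. Therefore
\begin{equation}
F\big(\mathcal{D}(-R)\Psi_{0}+R^{-2}\Psi_{1}\big)=R^{-4}F(\Psi_{1})+o(R^{-4})<0
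\end{equation}
for large $R$. Finite superpositions are dense, so $U_{t}$ is dense.

By Baire's theorem, the intersection of the sets $U_{t}$ along a sequence of times increasing to $t_{\max}$ is also dense. Every state in this intersection is entangled at all $t<t_{\max}$ and separable from $t_{\max}$ on. Such states exist arbitrarily close to the cavity vacuum, and thus with arbitrarily small mean photon number.

As an illustration we take the example of Ref.~\cite{FT23}, two thermal reservoirs with $N_{A}=1/2$ and $N_{B}=3/2$. It was found there that Gaussian entanglement ends at $\kappa t\approx0.405$ and that non-Gaussian entanglement can last until $\kappa t\approx0.467$. Equation~(\ref{e45}) gives the exact limit, $\kappa t_{\max}=\ln(5/3)\approx0.511$. As a second example we take $N_{A}=N_{B}=0.1$, the value used in Ref.~\cite{ABF14}, with $M_{B}=0$ and $|M_{A}|^{2}=0.055$. The earlier bound is $\kappa t\approx2.07$, whereas $\kappa t_{\max}=\ln11\approx2.40$. Stronger squeezing of reservoir $A$ cannot increase this value.

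These formulas also quantify the difference between classical and quantum squeezing. A reservoir is quantum squeezed exactly when $\Delta^{2}<N$. In the range of Eq.~(\ref{e45}), therefore, some state remains entangled at the time $T(\sqrt{N_{B}})$ if and only if reservoir $B$ is quantum squeezed. Classical squeezing reduces $\Delta$ by at most the factor $\sqrt{N+1}$. This is about five percent for $N=0.1$, in line with the weak dependence reported in Ref.~\cite{ABF14}. For large $N$, however, classical squeezing also prolongs the lifetime substantially.

\section{Conclusion}\label{sec5}

We have studied the lifetime of entanglement of two cavity modes in separate squeezed reservoirs, optimized over all initial states. Each reservoir acts through the noise parameter $s=4[N(N+1)-|M|^{2}]\sinh^{2}(\kappa t/2)$. When one of the two parameters is below $1/2$, all states become separable if and only if the other reservoir is entanglement breaking by itself. This gives the exact lifetime~(\ref{e45}), which is attained by a dense set of pure states of finite energy. The earlier threshold $s_{A}+s_{B}=1$ is exact for single excitation NOON states, but other states exceed it whenever both parameters are positive. For identical reservoirs, a small admixture of six excitations to the double excitation NOON state is enough.

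The exact lifetime remains unknown when the two values of $\Delta^{2}$ differ by less than a factor of two. There we have only the bounds~(\ref{e46}), and for identical reservoirs we have not estimated the gain, which may be very small. Our results concern the presence of entanglement, and give no bound on its amount near $t_{\max}$ or on the truncation order in Eq.~(\ref{e31}). The case of a common reservoir has not been considered.

\end{document}
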